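\documentclass[reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Global Regularity with Age-Dependent Non-Linear Diffusion]
{Global Regularity for Populations with Age-Dependent Non-Linear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and uniqueness of strong solutions, in every space dimension and for large data, for an age-structured population whose members diffuse at a rate depending on their age and on the total density, and drift down the gradient of the total density. The total density then solves no closed equation, and the problem is a cross-diffusion system with a continuum of components. The main step is a Liouville theorem for this system, proved by continuation in a spectral parameter. It yields a gradient estimate that does not depend on how the diffusion rates are distributed in the population.
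\end{abstract}

\keywords{Age structure, non-linear diffusion, cross-diffusion, global regularity, Liouville theorem.
\\
{\it Mathematics Subject Classifications (2020)}: 35K59, 35B53, 35B65, 92D25.}

\maketitle

\section{Introduction}

\noindent This paper is about the global solvability of the population model
\begin{align}
\partial_t u+\partial_a u&=\divv\big((d(a)+D(\bar u))\nabla u+u\nabla\bar u\big)-m(a,\bar u)\,u\ ,\label{1}\\
u(t,0,x)&=\int_0^\infty b\big(a,\bar u(t,x)\big)\,u(t,a,x)\,\rd a\ ,\label{2}\\
u(0,a,x)&=u^0(a,x)\ ,\qquad \partial_\nu u=0\ \text{ on }\partial\Om\ ,\label{3}\\
\bar u(t,x)&=\int_0^\infty u(t,a,x)\,\rd a\ .\label{4}
\end{align}
Here $u$ is the density of individuals of age $a>0$ at time $t>0$ and position $x$ in a bounded smooth domain $\Om\subset\R^n$, and $m$ and $b$ are the death and birth rates. Individuals move at random, at a rate that changes with age and with crowding, and they drift with velocity $-\nabla\bar u$ towards less crowded places. This drift is the dispersal law of Gurtin and MacCamy \cite{GM77,GM81}. For $D(r)=r$ the spatial operator is $\Delta((d(a)+\bar u)u)$, the law of Shigesada, Kawasaki, and Teramoto \cite{SKT}.

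Walker \cite{W10} developed a local theory for age-structured equations whose diffusion operator depends on $\bar u$, and reduced global existence to a priori bounds for this operator along the solution. For the operator $\divv(D(\bar u)\nabla u)$ he obtained such bounds by integrating over age, which gives a scalar parabolic equation for $\bar u$. This is no longer possible when motility depends on age: the equation for $\bar u$ contains $\Delta\int d\,u\,\rd a$, the equation for this moment contains $\Delta\int d^2u\,\rd a$, and so on. Nor can scalar theory be applied to each age separately, since the term $u\Delta\bar u$ couples all ages at highest order. Thus \eqref{1} is a strongly coupled parabolic system with a continuum of components. Bounded solutions of parabolic systems can lose their regularity even when there are finitely many components \cite{SJ}.

We show that for \eqref{1}--\eqref{4} no singularity forms, whatever the dimension, the size of the data, and the variation of $d$. The starting point is the function
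\begin{equation}\label{z0}
z_\lambda(t,x)=1-\int_0^\infty\frac{u(t,a,x)}{\lambda-d(a)}\,\rd a\ .
\end{equation}
Up to terms of lower order, it solves the linear equation of a fictitious age class with diffusion rate $\lambda+D(\bar u)$. For large real $\lambda$ this gives an upper bound for $\bar u$. Regularity then reduces to showing that bounded ancient solutions are constant. We prove that the boundary values of $\arg z_\lambda$ on the real axis do not depend on $(t,x)$, by lowering $\lambda$ through the range of $d$. To pass a given value we need estimates for a linear equation with a large drift of critical size. We obtain them by correcting the positive solution available at a distance $\beta$ above that value with a bounded entropy of the system. The solution may be as small as $\beta$, but the corrected function controls the equation over a distance larger than $\beta$.

Section \ref{S2} contains the assumptions and the results. The Liouville theorem is proved in Section \ref{S3}, and the gradient estimate and global existence in Section \ref{S4}. Section \ref{S5} gives two applications.

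Earlier global results for non-linear dispersal with age structure, such as \cite{BI,He86,He95,LW,W10}, concern spatial operators that do not depend on age. Some of them allow degenerate diffusion, which we do not. Age-dependent quasi-linear operators are treated locally in time in \cite{W22}. With finitely many classes in place of age, \eqref{1} is a system of Busenberg--Travis \cite{BT} or Shigesada--Kawasaki--Teramoto type. For such systems entropy methods give global weak solutions \cite{CDJ} and partial regularity of bounded solutions \cite{BRZ}; bounded weak solutions for any number of species are constructed in \cite{GHJ} when the linear diffusion rates are equal. For finitely many classes the zeros of $z_\lambda$ are Riemann invariants, as in chromatography \cite{Te}. The closest work we know is that of Bothe \cite{Bo1,Bo2}, who uses such interlacing roots as coordinates to obtain global strong solutions for classes of Maxwell--Stefan systems with finitely many components. When $d$ varies continuously the interlacing roots are replaced by a branch cut, so these coordinates do not exist. The sources of the linear techniques are credited where they are used.

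\section{Main Results}\label{S2}

Let $n\ge1$ and $\R^+=[0,\infty)$. We assume the following.
\begin{itemize}
\item[$(A_1)$] The function $d:\R^+\to I:=[d_0,d_1]$ is Lipschitz continuous, where $0<d_0<d_1$. The function $D\in C^\infty(\R)$ is non-negative on $\R^+$.
\item[$(A_2)$] The functions $m=m(a,r)$ and $b=b(a,r)\ge0$ and all their derivatives with respect to $r$ are continuous and bounded on $\R^+\times[-R,R]$ for each $R$. There is $c_0>0$ with $b\le c_0$ and $m\ge-c_0$ on $\R^+\times\R^+$.
\end{itemize}
Changing $D$ on the negative axis, we may suppose that $D\ge-d_0/2$ on $\R$.

Fix $q>n+2$. The subscript $\mathcal B$ indicates the boundary condition $\partial_\nu v=0$. We put
$$
V:=W^{2-2/q}_{q,\mathcal B}(\Om)\hookrightarrow C^1(\bar\Om)\ ,\qquad \V:=L_1(\R^+,V)\ ,
$$
$$
\E(t_0,t_1):=W_q^1\big((t_0,t_1),L_q(\Om)\big)\cap L_q\big((t_0,t_1),W^2_{q,\mathcal B}(\Om)\big)\hookrightarrow C([t_0,t_1],V)\ ,
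$$
and we include the norm of $C([t_0,t_1],V)$ in that of $\E(t_0,t_1)$. The corresponding spaces of functions with values in a Hilbert space $Z$ are $V(Z)$ and $\E(t_0,t_1;Z)$. As in \cite{W10}, solutions are defined along characteristics.

\begin{deff}\label{def}
A non-negative function $u\in C([0,T],\V)$ is a \emph{strong solution} to \eqref{1}--\eqref{4} on $[0,T]$ if
\begin{itemize}
\item[(i)] $p:=\bar u$ belongs to $\E(0,T)$,
\item[(ii)] for almost every birth time $\tau<T$, the cohort $u_\tau(t):=u(t,t-\tau)$ belongs to $\E(\max\{\tau,0\},T)$ and solves
$$
\partial_tu_\tau=\divv\big((d(t-\tau)+D(p))\nabla u_\tau+u_\tau\nabla p\big)-m(t-\tau,p)\,u_\tau\ ,
$$
with $u_\tau(0)=u^0(-\tau)$ if $\tau<0$, and $u_\tau(\tau)=\int_0^\infty b(a,p(\tau))\,u(\tau,a)\,\rd a$ if $\tau>0$.
\end{itemize}
A \emph{global} strong solution is a strong solution on every interval $[0,T]$.
\end{deff}

\begin{thm}\label{T1}
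Suppose $(A_1)$ and $(A_2)$. For every non-negative $u^0\in\V$, problem \eqref{1}--\eqref{4} has a unique global strong solution. It satisfies
\begin{equation}\label{sup}
\|\bar u(t)\|_\infty\le\big(\|\bar u(0)\|_\infty+2d_1+2\big)\,e^{(\|d'\|_\infty+3c_0)t}\ ,\quad t\ge0\ .
\end{equation}
If $m(a,r)\to\infty$ as $r\to\infty$, uniformly in $a$, then there is a constant $C_\infty$ independent of $u^0$ such that
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\|\bar u(t)\|_{C^1(\bar\Om)}\le C_\infty\ .
\end{equation}
\end{thm}

The theorem rests on an estimate for the distribution of diffusion rates in the population. This is the measure $\mu=\mu(t,x)$ on $I$ given by
\begin{equation}\label{mu}
\langle\mu,f\rangle:=\int_0^\infty f(d(a))\,u(t,a,x)\,\rd a\ .
\end{equation}
We regard it as an element of the Hilbert space $H:=W_2^2(I)'$. The set $\M_M$ of non-negative measures on $I$ of mass at most $M$ is compact in $H$. Let $s$ denote the variable in $I$, and let $S\in\mathcal L(H)$ be multiplication by $s$. We shall see that
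\begin{equation}\label{E}
\partial_t\mu=\divv\big((S+D(p))\nabla\mu+\mu\nabla p\big)+G\ ,\qquad p=\langle\mu,1\rangle\ ,
\end{equation}
where ageing, births, and deaths enter only through
\begin{equation}\label{G}
\langle G,f\rangle=\int_0^\infty\big[d'(a)f'(d(a))+b(a,p)f(d(0))-m(a,p)f(d(a))\big]\,u\,\rd a\ .
\end{equation}
The next two results concern \eqref{E} for arbitrary measures $\mu$, not only those of the form \eqref{mu}.

\begin{thm}\label{T2}
For each $M>0$ there is $C=C(\Om,I,D,q,M)$ with the following property. If $\mu\in\E(0,T;H)$ takes values in $\M_M$ and solves \eqref{E} with some $G$ satisfying $\|G(t,x)\|_H\le M$, then
$$
\|\nabla\mu(t,x)\|_H\le C\max\{1,t^{-1/2}\}\ ,\quad 0<t\le T\ ,\quad x\in\bar\Om\ .
$$
\end{thm}

This estimate follows by rescaling from a Liouville theorem, which is the core of the paper.

\begin{thm}\label{T3}
Let $\mu:(-\infty,0]\times\R^n\to H$ be smooth with bounded derivatives and take values in $\M_M$. If $\mu$ solves \eqref{E} with $G=0$, then $\mu$ is constant.
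\end{thm}

\begin{rem}
The proofs use in an essential way that $d_0>0$ and that the drift velocity $-\nabla\bar u$ is the same for all ages. We make no claim about degenerate diffusion or about an age-dependent factor in front of the drift.
\end{rem}

\section{Proof of Theorem \ref{T3}}\label{S3}

\noindent Let $\mu$ be as in Theorem \ref{T3}. We write
$$
Q:=(-\infty,0)\times\R^n\ ,\qquad Q_R:=(-R^2,0)\times B_R\ ,\qquad P_R:=(-3R^2,-2R^2)\times B_R\ ,
$$
and denote points of $Q$ by $X,Y$. Positive constants $c,C$ depend only on $n,I,D,M$. In particular they do not depend on the bounds for the derivatives of $\mu$, which serve only to justify the computations. Since the hypotheses are invariant under $(t,x)\mapsto(R^2t,Rx)$, each estimate may be proved at unit scale.

For $\lambda\in\C$ put $\rho_\lambda:=\lambda+D(p)$ and
$$
L_\lambda y:=\partial_ty-\divv(\rho_\lambda\nabla y+y\nabla p)\ .
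$$
For $\lambda\notin I$ let $f_\lambda(s):=(\lambda-s)^{-1}$ and $z_\lambda:=1-\langle\mu,f_\lambda\rangle$. As $sf_\lambda=\lambda f_\lambda-1$, testing \eqref{E} with $f_\lambda$ gives
\begin{equation}\label{Lz}
L_\lambda z_\lambda=0\ .
\end{equation}

\subsection{A bounded entropy}

The Boltzmann entropy is not defined for general measures. We use instead the entropy of a Laplace transform of $\mu$.

\begin{lem}\label{L1}
There are smooth functions $h$, $\Sigma\ge0$ and a smooth vector field $\Phi$ with
\begin{equation}\label{ent}
\partial_th+\Sigma=\divv\Phi\ ,\qquad |h|\le C\ ,\qquad |\nabla p|^2+|\nabla h|^2+|\Phi|^2\le C\,\Sigma\ .
\end{equation}
Consequently,
\begin{equation}\label{carl}
\int_{X+Q_R}|\nabla p|^2\le CR^n\ ,\quad X\in\bar Q\ ,\quad R>0\ .
\end{equation}
\end{lem}

\begin{proof}
For $\tau\ge0$ let $k(\tau):=\frac12d_0^2e^{-d_0\tau}$ and $g(\tau):=k(\tau)+\langle\mu,se^{-s\tau}\rangle$. Then
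$$
k\le g\le Ck\ ,\qquad d_0g\le-\partial_\tau g\le d_1g\ ,\qquad \int_0^\infty\nabla g\,\rd\tau=\nabla p\ ,
$$
and \eqref{E} gives $\partial_tg=\divv j$ with $j:=-\partial_\tau\nabla g+D(p)\nabla g+(g-k)\nabla p$. The identity in \eqref{ent} therefore holds with
$$
h:=\int_0^\infty(g\log g-g)\,\rd\tau\ ,\qquad \Sigma:=\int_0^\infty\frac{j\cdot\nabla g}{g}\,\rd\tau\ ,\qquad \Phi:=\int_0^\infty j\log g\,\rd\tau\ .
$$
All integrals converge, because each derivative of $g$ is $O((1+\tau)^2e^{-d_0\tau})$. Put $\mathcal I:=\int_0^\infty|\nabla g|^2/g\,\rd\tau$. Integration by parts in $\tau$ and the Cauchy--Schwarz inequality give
$$
-\int_0^\infty\frac{\partial_\tau\nabla g\cdot\nabla g}{g}\,\rd\tau
=\frac{|\nabla g(0)|^2}{2g(0)}-\int_0^\infty\frac{|\nabla g|^2\,\partial_\tau g}{2g^2}\,\rd\tau
\ge\frac{|\nabla g(0)|^2}{2g(0)}+\frac{d_0}{2}\,\mathcal I
$$
and
$$
\Big|\int_0^\infty\frac kg\,\nabla g\,\rd\tau\Big|^2\le\mathcal I\int_0^\infty k\,\rd\tau=\frac{d_0}2\,\mathcal I\ .
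$$
Hence
$$
\Sigma\ge\frac{|\nabla g(0)|^2}{2g(0)}+\frac{d_0}4\,\mathcal I+\frac12|\nabla p|^2\ .
$$
Another integration by parts shows that
$$
\Phi=\nabla g(0)\log g(0)+\int_0^\infty\Big(\frac{\partial_\tau g}{g}+D(p)\log g\Big)\nabla g\,\rd\tau+\nabla p\int_0^\infty(g-k)\log g\,\rd\tau\ .
$$
Since $\int_0^\infty g(1+\log^2g)\,\rd\tau\le C$ and $\nabla h=\int_0^\infty\log g\,\nabla g\,\rd\tau$, the bounds in \eqref{ent} follow. Testing the identity with the square of a cut-off function yields \eqref{carl}.
\end{proof}

\subsection{The critical value of the spectral parameter}

Put $d_2:=d_1+M$. For fixed $X$, the function $\lambda\mapsto z_\lambda(X)$ is positive on $\R\setminus[d_0,d_2]$ and tends to $1$ at infinity. In the upper half-plane it has no zeros, and its argument lies in $[0,\pi)$. The Herglotz representation of $\log z_\lambda$ (see \cite{AD}) gives
\begin{equation}\label{xi}
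z_\lambda(X)=\exp\Big(-\int_{d_0}^{d_2}\frac{\xi(s,X)}{\lambda-s}\,\rd s\Big)\ ,\qquad \xi(s,X)=\frac1\pi\lim_{\ve\downarrow0}\arg z_{s+i\ve}(X)\in[0,1]\ ,
\end{equation}
where the limit exists for almost every $s$.

Let $\lambda_*$ be the smallest number in $[d_0,d_2]$ such that $\xi(\cdot,X)=\xi(\cdot,Y)$ almost everywhere on $(\lambda_*,d_2)$ for all $X,Y\in Q$. If $\lambda_*=d_0$, then $z_\lambda$ does not depend on $X$. Since a measure is determined by its Stieltjes transform, the theorem follows in this case. \emph{We assume from now on that $\lambda_*>d_0$ and derive a contradiction.}

For non-real $\lambda$ the function
$$
\phi_\lambda(X):=\exp\Big(-\int_{d_0}^{\lambda_*}\frac{\xi(s,X)}{\lambda-s}\,\rd s\Big)
$$
differs from $z_\lambda$ by a factor independent of $X$. For real $\lambda>\lambda_*$ it is the uniform limit of $\phi_{\lambda+i\ve}$. By \eqref{Lz} and parabolic regularity it is thus smooth with bounded derivatives, and
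\begin{equation}\label{phi}
L_\lambda\phi_\lambda=0\ ,\qquad \frac{\lambda-\lambda_*}{\lambda-d_0}\le\phi_\lambda\le1\ ,\qquad\lambda>\lambda_*\ .
\end{equation}
The lower bound degenerates as $\lambda\downarrow\lambda_*$. The next lemma provides a single weight that works up to $\lambda_*$.

\begin{lem}\label{L2}
There are $\beta=\beta(n,I,D,M)\in(0,1)$, smooth functions $w$, $\Gamma\ge0$, and a smooth vector field $J$ with
$$
\partial_tw=\divv J+\Gamma\ ,\qquad c\le w\le C\ ,\qquad |J|^2+|\nabla w|^2\le C\,\Gamma\ ,
$$
such that $E_\lambda:=\rho_\lambda\nabla w+w\nabla p-J$ satisfies
\begin{equation}\label{small}
|E_\lambda|^2\le\tfrac14d_0\,w\,\Gamma\ ,\qquad\lambda_*\le\lambda\le\lambda_*+\beta\ .
\end{equation}
\end{lem}

\begin{proof}
Let $\beta\in(0,1)$; until it is fixed, constants do not depend on it. Put $\lambda_1:=\lambda_*+\beta$ and $\phi:=\phi_{\lambda_1}$, so that $c\beta\le\phi\le1$. By \eqref{phi},
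$$
\partial_t\phi^{3/2}+\tfrac34\phi^{-1/2}\big(\rho_{\lambda_1}|\nabla\phi|^2+\phi\nabla\phi\cdot\nabla p\big)=\divv\big(\tfrac32\phi^{1/2}(\rho_{\lambda_1}\nabla\phi+\phi\nabla p)\big)\ .
$$
Add a large multiple $C_1$ of the identity in \eqref{ent}. Then $\eta:=\phi^{3/2}+C_1h$ satisfies $\partial_t\eta+\Sigma_1=\divv\Phi_1$, where
$$
|\eta|\le C\ ,\qquad \phi^{-1/2}|\nabla\phi|^2+|\nabla p|^2+|\nabla\eta|^2+|\Phi_1|^2\le C\,\Sigma_1\ .
$$
With $\ve:=\beta^{5/4}$ define
$$
w:=\phi-\ve\eta\ ,\qquad\Gamma:=\ve\Sigma_1\ ,\qquad J:=\rho_{\lambda_1}\nabla\phi+\phi\nabla p-\ve\Phi_1\ .
$$
Then $\partial_tw=\divv J+\Gamma$, and $\phi/2\le w\le2\phi$ if $\beta$ is small. Moreover,
$$
E_\lambda=(\lambda-\lambda_1)\nabla\phi+\ve\,(\Phi_1-\rho_\lambda\nabla\eta-\eta\nabla p)\ ,
$$
and therefore
$$
|E_\lambda|^2\le C\big(\beta^2\phi^{1/2}+\ve^2\big)\Sigma_1\le C\Big(\frac{\beta^2}{\ve\,\phi^{1/2}}+\frac{\ve}{\phi}\Big)w\,\Gamma\le C\beta^{1/4}\,w\,\Gamma\ .
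$$
Fix $\beta$ so small that \eqref{small} holds. The remaining bounds are then immediate.
\end{proof}

\subsection{Uniform linear estimates}

In this subsection and the next, $\lambda\in(\lambda_*,\lambda_*+\beta]$, and we drop the index from $L_\lambda,\rho_\lambda,E_\lambda,\phi_\lambda$. \emph{All constants are independent of $\lambda$.} The formal adjoint of $L$ is
$$
L^*\psi=-\partial_t\psi-\divv(\rho\nabla\psi)+\nabla p\cdot\nabla\psi\ .
$$
For a Lipschitz cut-off function $\zeta\ge0$ we write $[\zeta]:=|\nabla\zeta|^2+\zeta|\partial_t\zeta|$.

\begin{lem}\label{L3}
If $y$ is a weak solution of $Ly=\divv F$, then
\begin{equation}\label{fw}
\frac{\rd}{\rd t}\int\frac{|y|^2}{w}\zeta^2\,\rd x+c\int|\nabla y|^2\zeta^2\,\rd x\le C\int\big(|y|^2[\zeta]+|F|^2\zeta^2\big)\,\rd x\ .
\end{equation}
If $v\ge0$ and $L^*v\le0$, then
\begin{equation}\label{bw}
-\frac{\rd}{\rd t}\int wv^2\zeta^2\,\rd x+c\int|\nabla v|^2\zeta^2\,\rd x\le C\int v^2[\zeta]\,\rd x\ .
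\end{equation}
\end{lem}

\begin{proof}
By \eqref{small},
$$
\mathcal R(v):=2\rho w|\nabla v|^2+2vE\cdot\nabla v+\Gamma v^2\ge d_0w|\nabla v|^2+\tfrac12\Gamma v^2\ .
$$
For \eqref{fw} we may take $y$ and $F$ real. With $v:=y/w$ we have $|\nabla y|^2\le C\mathcal R(v)$ and $\partial_ty=\divv(\rho w\nabla v+v(J+E)+F)$, whence
$$
\partial_t(wv^2)+\mathcal R(v)+2F\cdot\nabla v=\divv\big(2\rho wv\nabla v+v^2(J+2E)+2vF\big)\ .
$$
For \eqref{bw} we use the identity
\begin{equation}\label{id}
-\partial_t(wv^2)+\mathcal R(v)=\divv\big(2\rho wv\nabla v-v^2J\big)+2wv\,L^*v\ .
\end{equation}
The two vector fields are bounded by $C|v|(\mathcal R(v)^{1/2}+|F|)$ and $C|v|\mathcal R(v)^{1/2}$, respectively. Multiply by $\zeta^2$, integrate, and apply Young's inequality.
\end{proof}

\begin{lem}\label{L4}
Let $\psi\ge0$ solve $L^*\psi=0$ in $X+Q_{2R}\subset Q$. Then
$$
\sup_{X+(-\frac32R^2,-R^2)\times B_R}\psi\ \le\ C\inf_{X+(-3R^2,-\frac52R^2)\times B_R}\psi\ .
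$$
This remains true for cylinders reaching beyond $t=0$ if $\psi$ vanishes near $t=0$ and is extended by zero.
\end{lem}

\begin{proof}
Adding a constant, we may assume $\inf\psi>0$. Moser's proof of the Harnack inequality (\cite{Mo}; see also \cite[\S5.2, \S5.4]{SC}) uses the equation only through energy inequalities for the powers and the logarithm of $\psi$. We verify these.

First, $v=\psi^\kappa$ satisfies $L^*v\le0$, and hence \eqref{bw}, whenever $\kappa\ge1$ or $\kappa<0$.

Second, let $v=\psi^{\kappa/2}$ with $0<\kappa<1$, so that $vL^*v=(\frac2\kappa-1)\rho|\nabla v|^2$. The identity \eqref{id} holds also with $(w,J,\Gamma)$ replaced by $(\tilde w,\Phi,-\Sigma)$, where $\tilde w:=h+1+\|h\|_\infty$. It then reads
$$
\partial_t(\tilde wv^2)+4\big(\tfrac1\kappa-1\big)\rho\tilde w|\nabla v|^2-2v\tilde E\cdot\nabla v+\Sigma v^2=-\divv\big(2\rho\tilde wv\nabla v-v^2\Phi\big)
$$
with $\tilde E:=\rho\nabla h+\tilde w\nabla p-\Phi$. Since $|\tilde E|^2\le C\Sigma$, there is $\kappa_0>0$ such that for all $\kappa\le\kappa_0$
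\begin{equation}\label{conc}
\frac{\rd}{\rd t}\int\tilde wv^2\zeta^2\,\rd x+c\int|\nabla v|^2\zeta^2\,\rd x\le C\int v^2[\zeta]\,\rd x\ .
\end{equation}

Third, $\ell:=-\log\psi$ solves $L^*\ell=-\rho|\nabla\ell|^2$, so that for $\zeta=\zeta(x)$
\begin{equation}\label{log}
-\frac{\rd}{\rd t}\int\ell\,\zeta^2\,\rd x+c\int|\nabla\ell|^2\zeta^2\,\rd x\le C\int\big(|\nabla\zeta|^2+|\nabla p|^2\zeta^2\big)\,\rd x\ .
\end{equation}

Now let $X=0$ and $R=1$. By \eqref{carl}, the time integral of the right-hand side of \eqref{log} is bounded, so this term is removed by adding a bounded function of $t$ to $\ell$. Multiply $\psi$ by a constant so that $\int\ell(-2,x)\zeta^2\,\rd x=0$, where $\zeta$ is a radially decreasing cut-off equal to $1$ on $B_{3/2}$. The weighted Poincar\'e inequality then gives Moser's logarithmic estimate
$$
\big|\{\log\psi>k\}\cap((-2,0)\times B_{3/2})\big|+\big|\{\log\psi<-k\}\cap((-4,-2)\times B_{3/2})\big|\le C/k\ .
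$$
Iteration of \eqref{bw} gives the mean value inequalities for $\psi^{-\kappa}$, uniformly in $\kappa>0$, and for $\psi^{\kappa_0}$. Iteration of \eqref{conc} gives the reverse H\"older inequalities from small exponents up to $\kappa_0$. In these iterations the weights enter only through their upper and lower bounds. Bombieri's lemma \cite[Lemma 2.2.6]{SC} now bounds $1/\psi$ on the earlier cylinder, and the $L_{\kappa_0}$-norm of $\psi$ near the later one. This proves the inequality.

For the last assertion, freeze $w$ and $\tilde w$ at $t=0$ and replace $\nabla p$ by zero for $t>0$. As $\psi$ is constant for $t>0$, the inequalities \eqref{bw}, \eqref{conc}, and \eqref{log} hold trivially there.
\end{proof}

We transfer this information to $L$ by duality, as is done for adjoint solutions of non-divergence equations in \cite{Ba,Es}. We shall use the following fact. If $v,\psi\ge0$, $Lv=0$, $L^*\psi=f$, and $\psi$ vanishes on the boundary of a ball $B$, then
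\begin{equation}\label{dual}
\frac{\rd}{\rd t}\int_Bv\psi\,\rd x=-\int_Bfv\,\rd x-\int_{\partial B}\rho\,v\,\partial_\nu\psi\ \ge\ -\int_Bfv\,\rd x\ .
\end{equation}

\begin{lem}\label{L5}
Let $Ly=0$ in $Q_1$, and let $v\ge0$ solve $Lv=0$ in $Q_2$. Then
$$
|y(X)|\int_{P_1}v\ \le\ C\,\|y\|_{L_2(Q_1)}\,v(X)\ ,\quad X\in Q_{1/2}\ .
$$
\end{lem}

\begin{proof}
Let $0\le f\in C_c^\infty(Q_{1/2})$, and let $\psi\ge0$ solve $L^*\psi=f$ in $(-\infty,0)\times B_{3/2}$ with zero values at $t=0$ and on the lateral boundary. Put $\Psi:=\sup_{Q_1\setminus Q_{2/3}}\psi$. Applying Lemma \ref{L4} along chains of cylinders that avoid $Q_{1/2}$, we get $\psi\ge c\Psi$ on $P_1$. Thus \eqref{dual} gives
$$
\int fv\ge c\,\Psi\int_{P_1}v\ .
$$
Let $\zeta$ be a cut-off function equal to $1$ on $Q_{3/4}$ and to $0$ on $Q\setminus Q_{7/8}$. From $\int y\,L^*(\zeta\psi)=0$ we obtain
$$
\int fy=\int\big(y\psi\,\partial_t\zeta+(\rho y\nabla\psi-\rho\psi\nabla y-y\psi\nabla p)\cdot\nabla\zeta\big)\ .
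$$
On $Q_{7/8}\setminus Q_{3/4}$ the $L_2$-norms of $\nabla\psi$, $\nabla y$, and $\nabla p$ are at most $C\Psi$, $C\|y\|_{L_2(Q_1)}$, and $C$, by \eqref{bw}, \eqref{fw}, and \eqref{carl}. Hence $|\int fy|\le C\Psi\|y\|_{L_2(Q_1)}$. Combine the two estimates and let $f$ tend to the Dirac mass at $X$.
\end{proof}

Next we show that $\phi$ is doubling, uniformly in $\lambda$. The choice of an extremal scale in the proof is borrowed from proofs of the backward Harnack inequality \cite{FS}. Put
$$
N_1(R):=\frac1{|P_R|}\int_{P_R}\phi\ ,\qquad N_2(R):=\Big(\frac1{|Q_R|}\int_{Q_R}\phi^2\Big)^{1/2}\ .
$$

\begin{lem}\label{L6}
For all $R>0$ we have $N_2(R)\le CN_1(R)$ and $N_2(2R)\le CN_2(R)$.
\end{lem}

\begin{proof}
For $K\ge2$ let $Z_K:=(-12,-4)\times B_K$. We first show that
\begin{equation}\label{spread}
\int_{Z_K}\phi\le C_K\int_{P_1}\phi\ .
\end{equation}
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $t_1\in(-3,-2)$ let $\psi$ solve $L^*\psi=0$ in $(-\infty,t_1)\times B_{2K}$ with $\psi(t_1)=\chi$ and zero lateral values. By \eqref{carl} and \eqref{log}, with $\zeta$ supported in $B_{1/2}$, we have $\psi\ge c$ at some point of $\{t_1-\frac12\}\times B_{1/2}$. Lemma \ref{L4} gives $\psi\ge c_K$ on $Z_K$. By \eqref{dual}, $c_K\int_{B_K}\phi(t)\le\int_{B_1}\phi(t_1)$ for $-12<t<-4$, which proves \eqref{spread}. Since $P_2\subset Z_2$, scaling yields a constant $\gamma>0$ with
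\begin{equation}\label{N1}
N_1(2R)\le2^\gamma N_1(R)\ ,\quad R>0\ .
\end{equation}

Let $r>0$. As $\phi$ is bounded, $R^{-\gamma}N_2(R)$ attains its maximum over $\{2^kr;\,k=0,1,\dots\}$ at some $R$. We claim that $N_2(R)\le CN_1(R)$ for this $R$. After rescaling, $R=1$ and $N_2(2^k)\le2^{k\gamma}N_2(1)$ for $k\ge0$. Use \eqref{fw} with $\zeta=e^{-|x|}$ and Gronwall's inequality. For $K=2^l\ge4$ this gives
$$
N_2(1)^2\le C\int_{-12}^{-4}\!\int_{\R^n}\phi^2e^{-2|x|}\le C\int_{Z_K}\phi^2+C\,N_2(1)^2\sum_{k\ge l}e^{-2^k}2^{k(n+2+2\gamma)}\ .
$$
Fix $K$ so large that the last term can be absorbed. Then $N_2(1)\le C\|\phi\|_{L_2(Z_K)}$. On the other hand, \eqref{fw} and the parabolic Sobolev inequality give
$$
\|\phi\|_{L_{2+4/n}(Z_K)}\le CN_2(2K)\le CN_2(1)\ .
$$
Interpolating $L_2$ between $L_1$ and $L_{2+4/n}$, we find $N_2(1)\le C\|\phi\|_{L_1(Z_K)}$. The claim follows from \eqref{spread}.

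By the choice of $R$, the claim, and \eqref{N1},
$$
N_2(r)\le(r/R)^\gamma N_2(R)\le C(r/R)^\gamma N_1(R)\le CN_1(r)\ .
$$
Finally, $N_2(2r)\le CN_1(2r)\le CN_1(r/2)\le CN_2(r)$, because $P_{r/2}\subset Q_r$.
\end{proof}

\begin{lem}\label{L7}
There is $\alpha=\alpha(n,I,D,M)>0$ such that every solution of $Ly=0$ in $Q_R$ satisfies
$$
\osc_{Q_{\theta R}}\frac y\phi\le C\,\theta^{2\alpha}\,\frac{\|y\|_{L_2(Q_R)}}{\|\phi\|_{L_2(Q_R)}}\ ,\quad0<\theta\le\frac12\ .
$$
\end{lem}

\begin{proof}
We may take $y$ real. Lemma \ref{L5} with $v=\phi$ and Lemma \ref{L6} give $|y|/\phi\le C\|y\|_{L_2(Q_R)}/\|\phi\|_{L_2(Q_R)}$ on $Q_{R/2}$. For $r\le R/4$ let $k_-$ and $k_+$ be the infimum and supremum of $y/\phi$ on $Q_{2r}$. Apply Lemma \ref{L5} at scale $r$, with $\phi$ in the role of $y$, to $v=y-k_-\phi$ and to $v=k_+\phi-y$. Adding the results, we get
$$
\inf_{Q_{r/2}}\Big(\frac y\phi-k_-\Big)+\inf_{Q_{r/2}}\Big(k_+-\frac y\phi\Big)\ge c\,(k_+-k_-)\frac{N_1(r)}{N_2(r)}\ge c\,(k_+-k_-)\ .
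$$
So the oscillation on $Q_{r/2}$ is at most $1-c$ times that on $Q_{2r}$. Iteration completes the proof.
\end{proof}

\subsection{Perturbation of the diffusion rate}

For complex-valued $y$ on $Q$ put
$$
\|y\|_*:=\sup_{R\ge1}R^{-\alpha}\frac{\|y\|_{L_2(Q_R)}}{\|\phi\|_{L_2(Q_R)}}\ ,\qquad \pi_R(y):=\frac{\int_{Q_R}y\phi}{\int_{Q_R}\phi^2}\ .
$$
By \eqref{phi}, $\|y\|_*$ is finite for bounded $y$. The next proof is a Campanato iteration at large scales, in the spirit of \cite{AL}.

\begin{lem}\label{L8}
There is $r_0=r_0(n,I,D,M)>0$ with the following property. Let $\sigma:Q\to\C$ be measurable with $|\sigma|\le r_0$, and let $y$ be a weak solution of $Ly=\divv(\sigma\nabla y)$ in $Q$ with $\|y\|_*<\infty$. Then $\|y\|_*\le2|\pi_1(y)|$.
\end{lem}

\begin{proof}
For small $r_0$ the term containing $F=\sigma\nabla y$ can be absorbed in \eqref{fw}. Hence $R\|\nabla y\|_{L_2(Q_R)}\le C\|y\|_{L_2(Q_{2R})}$. For $R\ge1$ let $y_R$ be the finite-energy solution of
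$$
Ly_R=\divv(\mathbf 1_{Q_R}\sigma\nabla y)\ \text{ in }(-R^2,0)\times\R^n\ ,\qquad y_R(-R^2)=0\ .
$$
By \eqref{fw} with $\zeta\equiv1$ and Lemma \ref{L6},
$$
\|y_R\|_{L_2(Q_R)}\le Cr_0R\,\|\nabla y\|_{L_2(Q_R)}\le Cr_0R^\alpha\|y\|_*\|\phi\|_{L_2(Q_R)}\ .
$$
Define
$$
e(R):=\frac{\|y-\pi_R(y)\phi\|_{L_2(Q_R)}}{\|\phi\|_{L_2(Q_R)}}=\min_{k\in\C}\frac{\|y-k\phi\|_{L_2(Q_R)}}{\|\phi\|_{L_2(Q_R)}}\ .
$$
Lemma \ref{L7} applies to $y-\pi_R(y)\phi-y_R$. Together with Lemma \ref{L6} it gives
$$
e(\theta R)\le C\theta^{2\alpha}e(R)+C_\theta\,r_0R^\alpha\|y\|_*\ .
$$
Fix $\theta\le1/2$ with $C\theta^\alpha\le1/2$. Divide by $(\theta R)^\alpha$ and take the supremum over $R\ge1/\theta$. Since $\sup_{R\ge1}R^{-\alpha}e(R)$ is finite, we obtain $e(R)\le Cr_0R^\alpha\|y\|_*$ for $R\ge1$.

If $R\le R'\le2R$, then $|\pi_R(y)-\pi_{R'}(y)|\le e(R)+Ce(R')$ by Lemma \ref{L6}. Summation over dyadic scales gives $|\pi_R(y)-\pi_1(y)|\le Cr_0R^\alpha\|y\|_*$. Altogether $\|y\|_*\le|\pi_1(y)|+Cr_0\|y\|_*$, and it suffices to take $Cr_0\le1/2$.
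\end{proof}

\subsection{Conclusion}

We may assume $r_0\le\min\{\beta,d_0\}$. Since $r_0$ does not depend on $\lambda$, we can now choose $\lambda:=\lambda_*+r_0/2$. Fix $s\in(\lambda_*-r_0/4,\lambda_*)$.

For $j\ge1$ let $y_j$ be equal to $\phi$ for $t\le-j$, and continue it as the bounded solution of $L_sy_j=0$ for $-j<t<0$. Then $y_j$ is positive and bounded, and Lemma \ref{L8} applies with $\sigma=(s-\lambda)\mathbf 1_{\{t>-j\}}$. Thus $\|y_j/\pi_1(y_j)\|_*\le2$. A subsequence of $y_j/\pi_1(y_j)$ converges weakly in each $L_2(Q_R)$ to a function $y$ with
\begin{equation}\label{lim}
L_sy=0\ ,\qquad\pi_1(y)=1\ ,\qquad\|y\|_*<\infty\ ,
\end{equation}
and $y\ge0$. In fact $y>0$ in $Q$. Otherwise $y$ would vanish at all sufficiently early times by the strong maximum principle, and then identically by uniqueness of solutions of polynomial growth. Lemma \ref{L8}, applied to a difference, shows that $y$ is the only complex-valued solution of \eqref{lim}.

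For $0<\ve<r_0/4$, Lemma \ref{L8} applies also to $z_{s+i\ve}$, by \eqref{Lz}, with $\sigma=s+i\ve-\lambda$. Hence $\pi_1(z_{s+i\ve})\neq0$ and $\|z_{s+i\ve}/\pi_1(z_{s+i\ve})\|_*\le2$. By interior parabolic estimates these normalized functions are relatively compact for locally uniform convergence in $Q$. Every limit as $\ve\downarrow0$ satisfies \eqref{lim} and so equals $y$. Therefore
$$
\lim_{\ve\downarrow0}\frac{z_{s+i\ve}(X)}{z_{s+i\ve}(Y)}=\frac{y(X)}{y(Y)}>0\ ,\quad X,Y\in Q\ .
$$
The arguments of numerator and denominator lie in $[0,\pi)$, so their difference tends to zero. By \eqref{xi}, $\xi(\cdot,X)=\xi(\cdot,Y)$ almost everywhere on $(\lambda_*-r_0/4,\lambda_*)$. This contradicts the minimality of $\lambda_*$ and proves Theorem \ref{T3}. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

\noindent We use maximal $L_q$-regularity in the following form. Let $Z$ be a Hilbert space, and let $\mathcal A\in C([0,T]\times\bar\Om,\mathcal L(Z))$ be such that each $\mathcal A(t,x)$ has spectrum in $(0,\infty)$. Then
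\begin{equation}\label{MR}
v\mapsto\big(\partial_tv-\mathcal A\Delta v,\,v(0)\big)\ ,\qquad \E(0,T;Z)\to L_q\big((0,T)\times\Om,Z\big)\times V(Z)
\end{equation}
is an isomorphism. This is a case of \cite[Theorem 2.1]{DHP}. Normal ellipticity is the assumption on the spectrum. The Lopatinskii--Shapiro condition holds because, for $\operatorname{Re}\omega\ge0$ and $(\omega,k)\ne0$, the operator $(|k|^2+\omega\mathcal A^{-1})^{1/2}$ has spectrum in the open right half-plane.

Since $q>n+2$, there is $\vartheta>0$ such that
\begin{equation}\label{emb}
\|v\|_{C^\vartheta([0,T],C^1(\bar\Om,Z))}\le C\,\|v\|_{\E(0,T;Z)}\ ,
\end{equation}
uniformly for bounded $T$. Hence terms $a_1\cdot\nabla v+a_0v$ with $a_0,a_1\in L_q$ may be added in \eqref{MR}. The norm of the inverse stays bounded for $\mathcal A$ in a compact set of such coefficients, $a_0,a_1$ in bounded sets, and time intervals of bounded length.

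Define $A(\mu)\in\mathcal L(H)$ by $A(\mu)v:=(S+D(p))v+\langle v,1\rangle\mu$. Equation \eqref{E} reads
\begin{equation}\label{ND}
\partial_t\mu=\divv\big(A(\mu)\nabla\mu\big)+G=A(\mu)\Delta\mu+(1+D'(p))\nabla p\cdot\nabla\mu+G\ .
\end{equation}
The operator $A(\mu)-D(p)$ is a rank-one perturbation of $S$, and $\lambda\notin I$ belongs to its spectrum only if $z_\lambda=0$. So for $\mu\in\M_M$ the spectrum of $A(\mu)$ lies in $[d_0,\infty)$.

\subsection{Proof of Theorem \ref{T2}}

Suppose the estimate fails. Then there are solutions $\mu_j$ for which the maximum of $\min\{1,t\}^{1/2}\|\nabla\mu_j(t,x)\|_H$, attained at $(t_j,x_j)$, tends to infinity. With $r_j:=\|\nabla\mu_j(t_j,x_j)\|_H^{-1}$ we have $r_j\to0$, $t_j/r_j^2\to\infty$, and $\|\nabla\mu_j\|_H\le\sqrt2/r_j$ for $t_j/2\le t\le t_j$.

After passing to a subsequence, $\operatorname{dist}(x_j,\partial\Om)/r_j$ either tends to infinity or stays bounded. In the first case use Cartesian coordinates centred at $x_j$. In the second use boundary normal coordinates centred at the boundary point nearest to $x_j$, orthonormal there, and extend $\mu_j$ and the metric by even reflection. The Neumann condition ensures that the equation persists. In both cases the functions
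$$
v_j(t,x):=\mu_j(t_j+r_j^2t,r_jx)
$$
are defined on cylinders exhausting $\bar Q$ and have uniformly bounded gradients. They solve \eqref{ND}, with a source of size $O(r_j^2)$, for metrics that converge to the Euclidean one locally in the Lipschitz norm.

The flux in \eqref{ND} is bounded. Testing with a mollifier of width $\varrho\le1$ therefore gives
\begin{equation}\label{time}
\|v_j(t,x)-v_j(t',x)\|_H\le C\big(\varrho+|t-t'|/\varrho\big)\ .
\end{equation}
So the coefficients $A(v_j)$ are uniformly H\"older continuous, with values in the compact set $A(\M_M)$. The interior estimate obtained from \eqref{MR} by cutting off and freezing coefficients bounds $\partial_tv_j$ and $\nabla^2v_j$ in $L_q$ on unit cylinders. Hence the $\nabla v_j$ are uniformly H\"older continuous as well.

As $\M_M$ is compact, a subsequence of $v_j$ converges locally uniformly on $\bar Q$, and by interpolation so do the gradients. The limit takes values in $\M_M$ and solves \eqref{E} with $G=0$. Taking difference quotients and repeating the interior estimate shows that it is smooth with bounded derivatives. Its gradient has norm one at some point of $\{0\}\times\R^n$. This contradicts Theorem \ref{T3}. \qed

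\subsection{Local existence and uniqueness}

We first prescribe $p\in\E(0,T)$ and solve the linear problem in Definition \ref{def}(ii). The principal coefficients $d(t-\tau)+D(p)$ of the cohort equations are equicontinuous, and the other coefficients are bounded in $L_q$. So each cohort depends linearly and monotonically on its initial value $v^0$, and
\begin{equation}\label{coh}
\|u_\tau\|_{\E}\le C\|v^0\|_V
\end{equation}
uniformly in $\tau$. Here and below, $C$ depends on upper bounds for $T$ and $\|p\|_\E$. The space $V$ is an algebra, and $v\mapsto b(a,v)$ is bounded and Lipschitz continuous on bounded subsets of $V$, uniformly in $a$. The birth law is therefore a linear Volterra equation in $C([0,T],V)$ with a bounded positive kernel, which is solved by successive approximation.

This gives a unique solution $u[p]\ge0$. It belongs to $C([0,T],\V)$ by \eqref{coh}, dominated convergence, and the continuity of translations. For two functions $p,p_*$, the difference of corresponding cohorts solves the cohort equation with a source of $L_q$-norm at most $C\|p-p_*\|_\E\|u_\tau\|_\E$. Gronwall's inequality yields
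\begin{equation}\label{lip}
\|u[p]\|_{C([0,T],\V)}\le C\|u^0\|_\V\ ,\qquad\|u[p]-u[p_*]\|_{C([0,T],\V)}\le C\|u^0\|_\V\,\|p-p_*\|_\E\ .
\end{equation}

Define $\mu[p]$ and $G[p]$ by \eqref{mu} and \eqref{G} with $u=u[p]$. Since $W_2^2(I)\hookrightarrow C^1(I)$, the Dirac mass $\delta_{d(a)}\in H$ is a Lipschitz function of $a$. Differentiating $\mu[p](t)=\int_{-\infty}^tu_\tau(t)\,\delta_{d(t-\tau)}\,\rd\tau$ and using \eqref{coh}, we see that $\mu[p]\in\E(0,T;H)$ solves
\begin{equation}\label{linmu}
\partial_tv=\divv\big((S+D(p))\nabla v+v\nabla p\big)+G[p]\ ,\qquad v(0)=\mu^0:=\int_0^\infty u^0(a)\,\delta_{d(a)}\,\rd a\ .
\end{equation}
By \eqref{MR} it is the only solution of this linear problem.

Consequently, strong solutions correspond one-to-one to solutions $\mu\in\E(0,T;H)$ of \eqref{ND} with $p=\langle\mu,1\rangle$, $G=G[p]$, and $\mu(0)=\mu^0$. Indeed, a strong solution yields such a $\mu$ by \eqref{linmu}. Conversely, such a $\mu$ solves \eqref{linmu} and hence equals $\mu[p]$, so that $p$ is the total density of $u[p]$.

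To find $\mu$, let $\mu_*\in\E(0,1;H)$ solve $\partial_t\mu_*=A(\mu^0)\Delta\mu_*$ with $\mu_*(0)=\mu^0$. For $T\le1$ put
$$
\mathcal V_T:=\{\mu\in\E(0,T;H)\,;\ \mu(0)=\mu^0,\ \|\mu-\mu_*\|_\E\le1\}\ .
$$
For $\mu\in\mathcal V_T$ let $v=\Theta(\mu)$ be the solution of
$$
\partial_tv-A(\mu^0)\Delta v=\big(A(\mu)-A(\mu^0)\big)\Delta\mu+(1+D'(p))\nabla p\cdot\nabla\mu+G[p]\ ,\qquad v(0)=\mu^0\ .
$$
By \eqref{emb} and \eqref{lip}, the $L_q$-norm of the right-hand side and its Lipschitz constant on $\mathcal V_T$ are $O(T^\vartheta+T^{1/q})$. So $\Theta$ is a contraction on $\mathcal V_T$ for small $T$. Any solution lies in $\mathcal V_T$ if $T$ is small enough. We obtain a unique strong solution on a maximal interval $[0,T^*)$.

\subsection{Proof of Theorem \ref{T1}}

Let $\lambda=\lambda(t)\ge2d_1+2$ be smooth. Put $f:=f_{\lambda(t)}$ and $z:=1-\langle\mu,f\rangle$. On $I$ we have $1/\lambda\le f\le2/\lambda\le1$ and $f'=f^2\le f$. With $K_0:=\|d'\|_\infty+2c_0$ and $m_*(r):=\inf_am(a,r)$, the computation leading to \eqref{Lz} and formula \eqref{G} give
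\begin{equation}\label{zz}
L_{\lambda(t)}z=\dot\lambda\,\langle\mu,f^2\rangle-\langle G,f\rangle\ge\dot\lambda\,\langle\mu,f^2\rangle+\big(m_*(p)-K_0\big)\langle\mu,f\rangle\ .
\end{equation}
If $\lambda(0)\ge d_1+\|p(0)\|_\infty$, then $z(0)\ge0$. If moreover the right-hand side of \eqref{zz} is non-negative wherever $z<0$, then testing with the negative part of $z$ shows that $z\ge0$, and hence $p\le\lambda(t)$. Both conditions hold when $\lambda(t)$ is the right-hand side of \eqref{sup}, since then $\dot\lambda f^2\ge(K_0+c_0)f$. This proves \eqref{sup} on $[0,T^*)$.

Suppose that $T^*<\infty$. Then $p$ is bounded, and so is $\|G\|_H$ by \eqref{G}. By Theorem \ref{T2}, $\nabla\mu$ is bounded on $[0,T^*)\times\bar\Om$. As in \eqref{time}, $\mu$ is then uniformly continuous, so that $A(\mu)$ extends continuously to $[0,T^*]\times\bar\Om$. Applying \eqref{MR} to \eqref{ND} gives $\mu\in\E(0,T^*;H)$. Hence $u=u[p]$ is a strong solution on $[0,T^*]$, and it can be continued from $u(T^*)\in\V$. This contradiction shows that $T^*=\infty$.

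Finally, assume that $m_*(r)\to\infty$. Choose $\lambda_\infty\ge2d_1+2$ such that $m_*(r)\ge K_0+2$ for $r\ge\lambda_\infty-d_1$, and take $\lambda(t):=\lambda_\infty+\|p(0)\|_\infty e^{-t}$. Then $\dot\lambda f^2\ge-2f$, and $z<0$ implies $p>\lambda-d_1$. So \eqref{zz} again gives $p\le\lambda(t)$. From some time $t_0$ on, $p$ and $\|G\|_H$ are thus bounded by constants independent of $u^0$. Theorem \ref{T2} with initial time $t_0$ yields \eqref{absorb}. \qed

\section{Applications}\label{S5}

\subsection{Weighted total populations}

In \cite{W10} the total population carries a weight, for instance the biomass factor $e^{a/\tau}$ in the model for \emph{Proteus mirabilis}. Such weights are covered, and so is a drift of any strength.

\begin{prop}
Let $\kappa>0$, and let $\omega\in C^1(\R^+)$ be positive with $\omega'/\omega$ bounded. Replace \eqref{4} by $\bar u=\int_0^\infty u\,\omega\,\rd a$, and replace $u\nabla\bar u$ in \eqref{1} by $\kappa u\nabla\bar u$. Suppose $(A_1)$, and let $m$ and $b/\omega$ satisfy $(A_2)$. Then for every $u^0\ge0$ with $\omega u^0\in\V$ there is a unique global strong solution, with $\V$ in Definition \ref{def} replaced by $L_1(\R^+,V,\omega(a)\rd a)$.
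\end{prop}

\begin{proof}
The function $\kappa\omega u$ solves \eqref{1}--\eqref{4} with $D(r/\kappa)$ in place of $D(r)$, with death rate $m(a,r/\kappa)-\omega'(a)/\omega(a)$, and with birth rate $\omega(0)\,b(a,r/\kappa)/\omega(a)$. Apply Theorem \ref{T1}.
\end{proof}

\subsection{Estimates independent of the number of species}

Consider $N$ species or age classes with diffusion rates $s_1,\dots,s_N\in I$:
\begin{equation}\label{N}
\partial_tu_i=\divv\big((s_i+D(p))\nabla u_i+u_i\nabla p\big)\ ,\qquad p=u_1+\dots+u_N\ .
\end{equation}
Theorem \ref{T2} gives bounds that do not deteriorate as $N\to\infty$ or as the rates approach each other.

\begin{prop}
Let $u_1,\dots,u_N\in\E(0,T)$ be a non-negative solution of \eqref{N} with $p(0)\le M$. Then
$$
p\le M+d_1\ ,\qquad\|\nabla p(t)\|_\infty\le C\max\{1,t^{-1/2}\}\ ,\quad0<t\le T\ ,
$$
where $C=C(\Om,I,D,q,M)$ does not depend on $N$, on the rates $s_i$, or on $T$.
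\end{prop}

\begin{proof}
The measure $\mu=\sum_iu_i\delta_{s_i}$ solves \eqref{E} with $G=0$. For $\lambda=M+d_1$ we have $z_\lambda(0)\ge0$ and $L_\lambda z_\lambda=0$. Hence $z_\lambda\ge0$ and $p\le\lambda$, and Theorem \ref{T2} applies.
\end{proof}

\end{document}
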